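# Dimension-free regularization of inhomogeneous random matrices: Removing all outliers by deleting few coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a symmetric $n\times n$ random matrix with independent centered entries and an arbitrary variance profile. Let $\sigma^2$ bound the row sums of the variances, and let $\sigma_*$ be the sub-Gaussian scale of the entries. We show that, for every $t\ge\log(e+\sigma/\sigma_*)$, one can delete $e^{-t}n$ rows and the corresponding columns so that the remaining matrix has norm at most $2\sigma+C\sigma_*\sqrt t$, with high probability. The dimension does not enter this bound, the constant $2$ is optimal, and the deleted set is found by a semidefinite program. In particular, every inhomogeneous Erdős–Rényi graph with maximal expected degree $d$ concentrates at the rate $(2+\gamma)\sqrt d$ outside an $e^{-c\gamma^2d}$ fraction of its vertices, once $d\ge d_0(\gamma)$. This answers the optimal regularization question of Le, Levina, and Vershynin for arbitrary edge probabilities. It also follows that outlier eigenvectors are semilocalized for every variance profile at logarithmic sparsity.

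The proof has two main inputs: (1) a comparison inequality for quadratic forms on the cube under a small random perturbation, in which existing outliers cost only an additive error; (2) a diagonal bound for a truncated resolvent, obtained from the moments of a critically spiked matrix.

## 1. Introduction

Bounds on the spectral norm of a random matrix underlie spectral clustering, matrix completion, and the study of random subgraphs of expanders. Let $X$ be symmetric with independent centered entries, row variances at most $\sigma^2$, and entries of size $\sigma_*$. For Wigner matrices, $\|X\|=(2+o(1))\sigma$ [FK81, BY88]. For a general variance profile with Gaussian or bounded entries, Bandeira and van Handel [BvH16] and Latała, van Handel, and Youssef [LvHY18] proved that
$$
\mathbb E\|X\|\le(2+\gamma)\sigma+C_\gamma\,\sigma_*\sqrt{\log n},\qquad \gamma>0. \tag{1.1}
$$
The last term cannot be dropped. When the effective degree $\sigma^2/\sigma_*^2$ is of order $\log n$ or smaller, eigenvalues can leave $[-2\sigma,2\sigma]$ by a macroscopic amount [Seg00, ADK21a, TY21, ASTY24].

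One may then ask whether these outliers are caused by a small part of the matrix. For $G(n,d/n)$, Feige and Ofek [FO05] restored the bound $O(\sqrt d)$ by deleting the vertices of high degree. Le, Levina, and Vershynin [LLV17] extended this to edge probabilities $p_{ij}$, with $d=n\max p_{ij}$. They asked whether some regularization attains $(2+o(1))\sqrt d$, and whether $d$ can be reduced to the maximal expected degree. Rebrova and Vershynin [RV18] studied the same "local or global" question for i.i.d. entries.

These results concern mean-field models. In this paper the profile is arbitrary, so that it may describe a band matrix, a lattice, or percolation on any fixed graph. We consider two problems.

1. Can all outliers be removed by deleting a small fraction of the coordinates, however large $n$ is compared with $\sigma/\sigma_*$?
2. How small can this fraction be?

There are two obstacles. First, for a general profile the responsible coordinates cannot be recognized from their degrees or row norms (Example 1.6), so there is no explicit pruned matrix whose moments could be estimated. Second, the moment method shows that outliers are few, but it does not exclude an outlier whose eigenvector is spread over all coordinates. No small deletion would remove such an outlier.

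We overcome both by estimating the quadratic form of $X$ on bounded vectors and obtaining the deleted set by duality. Our results are the following.

1. *Dimension-free regularization.* After a fraction $\delta$ of the coordinates is deleted, $\log n$ in (1.1) can be replaced by $\log(1/\delta)$ (Theorem 1.2). Under Lindeberg's condition alone, $o(n)$ deletions remove all outliers (Corollary 1.4).
2. *Sparse random graphs.* The rate $(2+o(1))\sqrt d$ is attained with $d$ the maximal expected degree (Corollary 1.5).
3. *Semilocalization.* All outlier eigenvectors decay exponentially away from one small set of coordinates (Corollary 1.7).

### 1.1. Inhomogeneous random matrices

**Definition 1.1 (Admissible matrices).** Let $\sigma,\sigma_*>0$. A real symmetric $n\times n$ random matrix $X$ is *$(\sigma,\sigma_*)$-admissible* if the entries $(X_{ij})_{i\le j}$ are independent and centered, their variances $s_{ij}$ satisfy $\max_i\sum_js_{ij}\le\sigma^2$, and
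$$
\mathbb E\big[X_{ij}^2\exp(X_{ij}^2/\sigma_*^2)\big]\le3s_{ij}\qquad\text{for all }i,j. \tag{1.2}
$$

Condition (1.2) holds if $|X_{ij}|\le\sigma_*$, or if $X_{ij}$ is Gaussian with variance at most $\sigma_*^2/4$. It is preserved when an entry is multiplied by an independent Bernoulli variable, so arbitrarily sparse models are covered. By Jensen's inequality, it implies $s_{ij}\le2\sigma_*^2$.

### 1.2. Dimension-free regularization

For $\Omega\subset[n]$, let $X^{(\Omega)}$ be the minor obtained by deleting the rows and columns in $\Omega$. For $z\ge0$, define the *diagonal cost*
$$
T_z(X):=\min\big\{\operatorname{tr}D:\ D\succeq0\text{ diagonal},\ \ -z-D\preceq X\preceq z+D\big\}. \tag{1.3}
$$
This is a semidefinite program whose only inputs are $X$ and $z$.

**Theorem 1.2 (Dimension-free regularization).** *There is an absolute constant $C_*$ such that the following holds. Let $X$ be $(\sigma,\sigma_*)$-admissible, let $t\ge\log(e+\sigma/\sigma_*)$, and put $z:=2\sigma+C_*\sigma_*\sqrt t$. With probability at least $1-\min\{e^{-t},\exp(-ne^{-C_*t})\}$,*
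$$
T_z(X)\le\sigma_*e^{-t}n. \tag{1.4}
$$
*On this event, if $D$ is a minimizer in (1.3) and $\Omega:=\{i:D_{ii}>\sigma_*\}$, then*
$$
|\Omega|\le e^{-t}n,\qquad \|X^{(\Omega)}\|\le z+\sigma_*\le2\sigma+(C_*+1)\sigma_*\sqrt t. \tag{1.5}
$$

The failure probability tends to zero as $n\to\infty$, uniformly in $t$. For $t>\log n$ the set $\Omega$ is empty, and we recover a bound of the form (1.1).

**Remark 1.3.** Suppose that all row variances equal $\sigma^2$ and $\sigma_*/\sigma\to0$. The semicircle law [GNT15] and interlacing show that no deletion of $o(n)$ coordinates gives a constant smaller than $2$. We do not claim optimality in two other respects. If the row variances are unequal, the edge of the bulk may lie below $2\sigma$. If $t\ll\sigma^2/\sigma_*^2$, the results of [BrvH24] suggest a smaller second term, which we do not obtain.

**Corollary 1.4 (Lindeberg's condition).** *Let $X=X_n$ be symmetric with independent centered entries and $\max_i\sum_j\mathbb EX_{ij}^2\le1$. Suppose that $n^{-1}\sum_{i,j}\mathbb E[X_{ij}^2\mathbf 1\{|X_{ij}|>a\}]\to0$ for every $a>0$. Then, with high probability, there is a set $\Omega$ with $|\Omega|=o(n)$ and $\|X^{(\Omega)}\|\le2+o(1)$.*

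### 1.3. Sparse random graphs

Let $A$ be the adjacency matrix of a graph on $[n]$ whose edges are present independently, with arbitrary probabilities $p_{ij}$.

**Corollary 1.5 (Optimal regularization of random graphs).** *There are absolute constants $c,C>0$ such that the following holds. Let $0<\gamma\le1$, and suppose that $d\ge\max_i\sum_jp_{ij}$ and $d\ge C\gamma^{-2}\log(e/\gamma)$. With high probability, there is a set $\Omega$ with*
$$
|\Omega|\le e^{-c\gamma^2d}n,\qquad\|(A-\mathbb EA)^{(\Omega)}\|\le(2+\gamma)\sqrt d .
$$
*In particular, consider bond percolation with parameter $p=d/m$ on an $m$-regular graph whose nontrivial eigenvalues are at most $\lambda$ in absolute value. In the subgraph induced on $[n]\setminus\Omega$, every eigenvalue except the largest is at most $p\lambda+(2+\gamma)\sqrt d$ in absolute value.*

The exponent has the correct order in $d$. For fixed $d$, the graph $G(n,d/n)$ contains $e^{-O(d)}n$ disjoint stars with $\lceil10d\rceil$ leaves, and $\Omega$ must meet each of them. The next example, a variant of Seginer's construction [Seg00], shows that $\Omega$ cannot be taken to be the set of high-degree vertices.

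**Example 1.6.** Fix an integer $d$ and split $[n]$ into blocks of size $2d$. Put $p_{ij}=1/2$ inside blocks and $p_{ij}=0$ otherwise. With probability at least $2^{-2d^2}$, a given block is a disjoint union of two cliques of size $d$. All its degrees are then below their mean, but $A-\mathbb EA$ has the eigenvalue $d-\frac12$. As $n\to\infty$, a set of size $e^{-t}n$ with $t=3d^2$ misses one of these blocks with high probability. The remaining norm is then at least $\sqrt t/4$, whereas $\sigma=\sqrt d$ and $\sigma_*=1$ are admissible. So the term $\sigma_*\sqrt t$ in (1.5) is also necessary.

### 1.4. Semilocalization of outlier eigenvectors

Let $V_r$ be the set of indices at distance greater than $r$ from $\Omega$ in the graph of nonzero entries of $X$.

**Corollary 1.7 (Semilocalization).** *On the event (1.4), the following hold.*

*(i) Every normalized eigenpair $(\lambda,\psi)$ of $X$ with $|\lambda|>z$ satisfies $\|\psi\|_\infty^2\ge\dfrac{|\lambda|-z}{\sigma_*}\cdot\dfrac{e^t}{n}$.*

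*(ii) Let $\lambda>z+\sigma_*$. Every unit vector $\psi$ in the spectral subspace $\{|X|\ge\lambda\}$ satisfies $\|\psi|_{V_r}\|_2\le((z+\sigma_*)/\lambda)^r$ for all integers $r\ge0$.*

For example, let $X=A-\mathbb EA$ and $d=b\log n$. For any edge probabilities, every eigenvector with $|\lambda|\ge(2+2\gamma)\sqrt d$ satisfies $\|\psi\|_\infty^2\ge n^{-1+c\gamma^2b}$ with high probability.

### 1.5. Related literature

**Regularization.** Constructive versions of [RV18] for i.i.d. entries appear in [Reb18, JSS20]. Wang [Wan26] bounds the nonbacktracking spectral radius of degree-regularized sparse matrices. By Example 1.6, degree cutoffs cannot give a dimension-free bound for general profiles. For such profiles, the Grothendieck–Pietsch factorization used in [LLV17, RV18] gives norm $O(\sigma/\delta)$ after deleting a fraction $\delta$. Theorem 1.2 replaces the polynomial dependence on $\delta$ by a logarithmic one and identifies the leading constant.

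**Semidefinite programs.** Guédon and Vershynin [GV16] applied Grothendieck's inequality to sparse graphs. Montanari and Sen [MS16] and Fan and Montanari [FM17] obtained the constant $2$ for the semidefinite value of $G(n,d/n)$. The dual certificate in [FM17] is a diagonal matrix built from the degrees.

**Localization.** Detailed semilocalization results are known for critical Erdős–Rényi graphs [ADK21b] and for graphs with prescribed vertex weights [BK26]. For Gaussian matrices with an arbitrary $d$-regular pattern, Shou and van Handel [SvH23] proved that approximate top eigenvectors are localized when $d\ll\log n$. Corollary 1.7 gives less detail than [ADK21b], but it applies to every profile and to all eigenvalues beyond $(2+\gamma)\sigma$.

**Techniques.** The moment comparison in Appendix A.1 is the compression argument of [BvH16, LvHY18], to which we add a spike. Its use for sub-Gaussian entries is suggested in a remark of van Handel recorded in [ASTY24]. Moving a spectral barrier while randomness is added goes back to [BSS12, SV13, CT18]. The truncated Gaussian rounding in Lemma 2.3 follows [CW04].

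### 1.6. Notation

We write $|u|$ for the Euclidean norm, and $\|M\|$ and $\|M\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms. Put $Q:=[-1,1]^n$ and $\|M\|_{\infty\to1}:=\max_{u,v\in Q}\langle u,Mv\rangle$. Scalars are identified with multiples of the identity, and $\preceq$ is the positive semidefinite order. The matrices $M_+$ and $M\wedge\zeta$ are defined by functional calculus from $\max(x,0)$ and $\min(x,\zeta)$. The letters $c,C$ denote absolute constants whose values may vary. *With high probability* means with probability tending to one as $n\to\infty$.

### 1.7. Organization

Section 2 proves Theorem 1.2, and Section 3 proves the corollaries. Two estimates used in Section 2 are proved in Appendix A. Appendix B contains elementary lemmas and the results quoted from the literature.

## 2. The Bounded-Vector Estimate

### 2.1. Bounded vectors and regularization

Fix a large absolute constant $C_0\ge1000$, determined in Appendix A.1, and then a sufficiently large absolute constant $t_0$.

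**Assumption 2.1 (Normalized regime).** The parameters $q,t$ satisfy
$$
t\ge t_0,\qquad q\ge e^{-t},\qquad\varepsilon:=C_0q\sqrt t\le1/100 .
$$
We put $K:=\lceil e^{16t}\rceil$, so that $\varepsilon\ge e^{-t}\ge K^{-1/16}$.

For a symmetric matrix $M$, define
$$
F(M):=\max_{u\in Q}\langle u,Mu\rangle .
$$
The function $F$ is nonnegative, convex, positively homogeneous, and nondecreasing with respect to $\preceq$.

**Theorem 2.2 (Bounded-vector estimate).** *Under Assumption 2.1, every $(1,q)$-admissible matrix $X$ with zero diagonal satisfies*
$$
\mathbb EF(X-2-20\varepsilon)\le200\,ne^{-16t}.
$$

The following deterministic lemma turns this estimate into a diagonal correction.

**Lemma 2.3 (Duality and rounding).** *Let $M$ be symmetric, $z\ge0$, and $L>0$. There is a diagonal $D\succeq0$ such that $M\preceq z+D$ and*
$$
\operatorname{tr}D\le L^2F(M-z)+7e^{-L^2/8}\|M\|_{\infty\to1}.
$$

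*Proof.* The problem of minimizing $\operatorname{tr}D$ is strictly feasible. By semidefinite duality, its value is the maximum of $\operatorname{tr}((M-z)P)$ over $P\succeq0$ with all $P_{ii}\le1$. Given such a $P$, let $g\sim N(0,P)$ and $u_i:=g_i\mathbf 1\{|g_i|\le L\}$. Since $|u|\le|g|$,
$$
\operatorname{tr}((M-z)P)\le\mathbb E\langle u,(M-z)u\rangle+\mathbb E\langle g+u,M(g-u)\rangle .
$$
The first term is at most $L^2F(M-z)$. Moreover, $\mathbb E(g_i+u_i)^2\le4$ and
$$
\mathbb E(g_i-u_i)^2\le e^{-L^2/4}\,\mathbb E\big[g_i^2e^{g_i^2/4}\big]\le3e^{-L^2/4}.
$$
Grothendieck's inequality (Lemma B.3(i)) therefore bounds the second term by $4\sqrt3\,e^{-L^2/8}\|M\|_{\infty\to1}$. ∎

*Proof of Theorem 1.2.* The bounds (1.5) follow at once from (1.4).

*Reduction to the normalized regime.* Put $t':=t_0t$ and $\sigma':=\max\{\sigma,100C_0\sigma_*\sqrt{t'}\}$. Then $X/\sigma'$ is $(1,q)$-admissible with $q=\sigma_*/\sigma'$. The pair $(q,t')$ satisfies Assumption 2.1, because $\sigma/\sigma_*\le e^t$ and $100C_0\sqrt{t'}\le e^{t'}$. The cost $T_z$ is nonincreasing in $z$, and $e^{-2t'}\le qe^{-t}$. Hence it suffices to prove, under Assumption 2.1 and for $(1,q)$-admissible $X$, that $T:=T_{2+21\varepsilon}(X)$ satisfies
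$$
\mathbb P(T>ne^{-2t})\le\min\{e^{-t},\exp(-ne^{-5t})\}. \tag{2.1}
$$

*Expectation.* Let $X^\circ$ be the off-diagonal part of $X$. Apply Lemma 2.3 to $\pm X^\circ$ with $z=2+20\varepsilon$ and $L^2=128t$, obtaining $D_\pm$. By Theorem 2.2 and Lemma B.2, the bound on $\operatorname{tr}D_\pm$ has expectation at most $(25600t+42)ne^{-16t}\le ne^{-15t}$. By (1.2),
$$
\mathbb E(|X_{ii}|-\varepsilon)_+\le3\varepsilon^{-1}e^{-C_0^2t}\le e^{-15t}.
$$
The matrix $D_++D_-+\operatorname{diag}((|X_{ii}|-\varepsilon)_+)$ is feasible for $T$, so $\mathbb ET\le3ne^{-15t}$. Markov's inequality gives the first bound in (2.1).

*Concentration.* Changing $X_{ij}$ and $X_{ji}$ by $h$ changes $T$ by at most $2|h|$, since one can add $|h|$ to $D_{ii}$ and $D_{jj}$. Lemma B.1 gives $\log\mathbb Ee^{\beta(T-\mathbb ET)}\le8\beta^2n$ for $\beta=e^{-2t}/32$. Therefore
$$
\mathbb P\big(T-\mathbb ET>\tfrac12ne^{-2t}\big)\le\exp(-ne^{-4t}/128),
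$$
which gives the second bound in (2.1). ∎

### 2.2. Proof strategy for the bounded-vector estimate

**Thin layers.** We reveal the entries of $X$ in $K$ random layers. If the revealed matrix $H$ has row variance $\tau$, we track $F(H-z)$ with $z$ slightly above $2\sqrt\tau$. A single layer $Y$ is so thin that its effect can be treated to second order.

**Removing the nonconcave part.** The form $\langle u,(H-z)u\rangle$ fails to be concave only because of the outliers of $H$. A Hubbard–Stratonovich transformation replaces their contribution by a Gaussian linear term. The cost is a multiple of the trace of the outlier part, which is exponentially small. No information on the outlier eigenvectors is needed.

**The speed of the edge.** The resulting concave problem has a unique maximizer $u$, which is independent of $Y$. Adding $Y$ raises the maximum by about $\langle Yu,GYu\rangle$, where $G$ is a truncated resolvent of $H$. At all but exponentially few indices, $G_{jj}\le\tau^{-1/2}$. The gain is therefore offset by moving $z$ at speed $\tau^{-1/2}$, and $\int_0^1\tau^{-1/2}d\tau=2$.

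### 2.3. Main estimates

Assumption 2.1 is in force for the rest of this section. The next two lemmas are proved in Appendix A.

**Lemma 2.4 (Outliers and the truncated resolvent).** *Let $\varepsilon\le\theta\le1$, and let $H$ be $(\theta,q)$-admissible with zero diagonal. Put*
$$
\zeta:=2\theta+\varepsilon,\qquad G:=(\zeta+2\varepsilon-H\wedge\zeta)^{-1}.
$$
*Then $\mathbb E\operatorname{tr}(H-\zeta)_+\le3ne^{-100t}$, and $\mathbb E(G_{jj}-\theta^{-1})_+\le5e^{-95t}$ for every $j$.*

**Lemma 2.5 (Thin layers).** *If $Y$ is $(K^{-1/2},q)$-admissible with zero diagonal, then $\mathbb EF(Y-\varepsilon)\le20nK^{-2}$.*

### 2.4. One-step comparison

**Proposition 2.6 (One-step comparison).** *Let $M=R-B$ be deterministic, where $R\succeq0$ and $B\succeq\Gamma^{-1}+\varepsilon$ for some $\Gamma\succ0$. Let $Y$ be symmetric with zero diagonal and independent centered entries satisfying (1.2) with $\sigma_*=q$. Write $w_{ij}:=\mathbb EY_{ij}^2$ and $w_i:=\sum_jw_{ij}$. Let $0<\beta\le1/(10q)$, and suppose that $\Delta,\Lambda\ge0$ satisfy*
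$$
\mathbb E\langle Yu,\Gamma Yu\rangle+100\beta\sum_iw_iu_i^2\le\Delta|u|^2+\Lambda\qquad\text{for all }u\in Q. \tag{2.2}
$$
*Then, for every $\eta>0$,*
$$
\mathbb EF(M+Y-\Delta-\eta)\le F(M)+\Lambda+\frac{\operatorname{tr}R}{2\beta\eta}+4\,\mathbb EF(Y-\varepsilon).
$$

*Proof. A fixed vector.* For $u\in Q$, define
$$
W(u):=\max_{v\in2Q}\big\{\langle u+2v,Yu\rangle-\langle v,\Gamma^{-1}v\rangle\big\}.
$$
Dropping the constraint on $v$ gives $W(u)\le\langle u,Yu\rangle+\langle Yu,\Gamma Yu\rangle$, and the first term has mean zero. As a function of $Y_{ij}$, $i<j$, the quantity $W(u)$ is Lipschitz with constant $c_{ij}=5(|u_i|+|u_j|)\le10$. Also $\sum_{i<j}c_{ij}^2w_{ij}\le50\sum_iw_iu_i^2$. Lemma B.1 and (2.2) give
$$
\mathbb Ee^{\beta W(u)}\le\exp\big(\beta\Delta|u|^2+\beta\Lambda\big). \tag{2.3}
$$

*The concave problem.* For $b\in\mathbb R^n$, let $u_b$ be the unique maximizer over $Q$ of
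$$
\Psi_b(u):=2\langle b,u\rangle-\langle u,(B+\Delta+\eta)u\rangle .
$$
Let $u\in Q$ and $v:=u-u_b\in2Q$. Optimality gives $\langle\nabla\Psi_b(u_b),v\rangle\le0$, and hence
$$
\Psi_b(u)\le\Psi_b(u_b)-\langle v,\Gamma^{-1}v\rangle-\varepsilon|v|^2 .
$$
Since $\langle u,Yu\rangle=\langle u_b+2v,Yu_b\rangle+\langle v,Yv\rangle$, we obtain
$$
\Psi_b(u)+\langle u,Yu\rangle\le\Psi_b(u_b)+W(u_b)+4F(Y-\varepsilon). \tag{2.4}
$$

*Gaussian linearization.* Let $b\sim N(0,R/(2\beta))$ be independent of $Y$, so that $\mathbb E_be^{2\beta\langle b,u\rangle}=e^{\beta\langle u,Ru\rangle}$. For every $u\in Q$, (2.4) gives
$$
e^{\beta\langle u,(M+Y-\Delta-\eta)u\rangle}=\mathbb E_be^{\beta[\Psi_b(u)+\langle u,Yu\rangle]}\le e^{4\beta F(Y-\varepsilon)}\,\mathbb E_be^{\beta[\Psi_b(u_b)+W(u_b)]}.
$$
Maximize over $u$, divide by $e^{4\beta F(Y-\varepsilon)}$, and average over $Y$. The vector $u_b$ does not depend on $Y$, so (2.3) yields
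$$
\mathbb Ee^{\beta[F(M+Y-\Delta-\eta)-4F(Y-\varepsilon)]}\le e^{\beta\Lambda}\,\mathbb E_be^{\beta[\Psi_b(u_b)+\Delta|u_b|^2]}. \tag{2.5}
$$
For every $u\in Q$,
$$
\Psi_b(u)+\Delta|u|^2=\langle u,Mu\rangle+2\langle b,u\rangle-\langle u,(R+\eta)u\rangle\le F(M)+\langle b,(R+\eta)^{-1}b\rangle .
$$
Finally,
$$
\mathbb E_be^{\beta\langle b,(R+\eta)^{-1}b\rangle}=\det(1+R/\eta)^{1/2}\le e^{\operatorname{tr}R/(2\eta)}.
$$
Insert these bounds into (2.5) and apply Jensen's inequality. ∎

### 2.5. Iteration over the layers

*Proof of Theorem 2.2.* Give each pair $\{i,j\}$ an independent uniform label $U_{ij}\in[K]$, independent of $X$. Define
$$
(H_k)_{ij}:=X_{ij}\mathbf 1\{U_{ij}\le k\},\qquad Y_k:=H_{k+1}-H_k .
$$
Let $\mathcal F_k$ be generated by $H_k$ and the indicators $\mathbf 1\{U_{ij}\le k\}$. Put $k_*:=\lfloor(1-\varepsilon)K\rfloor$, $\beta:=\varepsilon^3$, and $\eta:=\varepsilon/K$. For $0\le k<k_*$, set
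$$
\theta_k:=\max\Big\{\sqrt{\tfrac{k+1}K},\,\varepsilon\Big\},\qquad
\delta_k:=\frac{\varepsilon}{\sqrt{1-k/K}},\qquad
\Delta_k:=\frac{1+\delta_k}{K\theta_k}+\frac{q^2}{2\varepsilon(K-k)}+\frac\varepsilon K .
$$
Then $H_k$ is $(\theta_k,q)$-admissible and $Y_k$ is $(K^{-1/2},q)$-admissible.

**The barrier.** Let $z_0:=7\varepsilon$ and
$$
z_{k+1}-z_k:=2\sqrt{\tfrac{k+1}K}-2\sqrt{\tfrac kK}+\frac{\varepsilon}{\sqrt{(k+1)(K-k)}}+\frac{q^2}{2\varepsilon(K-k)}+\frac{2\varepsilon}K .
$$
Since $K\theta_k\ge\sqrt{K(k+1)}$ and $\theta_k\le\sqrt{k/K}+\varepsilon$, we have
$$
z_{k+1}-z_k\ge\Delta_k+\eta,\qquad z_k\ge2\theta_k+5\varepsilon. \tag{2.6}
$$
Moreover, $\sum_{k<K}((k+1)(K-k))^{-1/2}\le4$ and $\sum_{k<k_*}(K-k)^{-1}\le\log(1/\varepsilon)\le t$. Using $q^2t\le\varepsilon^2$, we obtain
$$
z_{k_*}\le2+14\varepsilon. \tag{2.7}
$$

**Conditional variances.** Fix $k<k_*$, so that $K-k\ge\varepsilon K$. Given $\mathcal F_k$, the entries of $Y_k$ are independent and centered, satisfy (1.2), and have variances
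$$
w_{ij}=\frac{s_{ij}\mathbf 1\{U_{ij}>k\}}{K-k}\le w_*:=\frac{2q^2}{K-k}.
$$
Their row sums satisfy $w_i\le1/(\varepsilon K)\le1$.

The variable $Kw_i$ has mean at most one and is a sum of independent terms in $[0,Kw_*]$. Put $\lambda:=\delta_k/(2Kw_*)$. Then $\lambda Kw_*\le1$ and $\lambda\ge\varepsilon^2/(4q^2)\ge1$. From $e^x\le1+x+x^2$ on $[0,1]$, we get $\mathbb Ee^{\lambda Kw_i}\le e^{\lambda(1+\delta_k/2)}$. Therefore
$$
\mathbb E(Kw_i-1-\delta_k)_+\le e^{-\lambda\delta_k/2}=e^{-\varepsilon^2/(8q^2)}\le e^{-100t}. \tag{2.8}
$$

**Verification of (2.2).** Let $\zeta$ and $G$ be as in Lemma 2.4 for $H=H_k$ and $\theta=\theta_k$. Write $H_k-z_k=R_k-B$, where
$$
R_k:=(H_k-\zeta)_+,\qquad B:=z_k-H_k\wedge\zeta,
$$
and put $\Gamma:=(G^{-1}+\varepsilon)^{-1}$. By (2.6), $B\succeq\Gamma^{-1}+\varepsilon$. By functional calculus, $\Gamma+\varepsilon\Gamma^2\preceq G$.

For $u\in Q$, let $x_j:=\sum_iw_{ij}u_i^2\le1$. Then
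$$
\mathbb E\big[\langle Y_ku,\Gamma Y_ku\rangle\mid\mathcal F_k\big]=\sum_j\Gamma_{jj}x_j+\sum_{i\ne j}\Gamma_{ij}w_{ij}u_iu_j .
$$
By Cauchy–Schwarz, the second sum is at most
$$
\sum_j|u_j|\,\big((\Gamma^2)_{jj}\,w_*x_j\big)^{1/2}\le\varepsilon\sum_j(\Gamma^2)_{jj}x_j+\frac{w_*}{4\varepsilon}|u|^2 .
$$
The conditional expectation is thus at most $\sum_jG_{jj}x_j+w_*|u|^2/(4\varepsilon)$. Since $\sum_jx_j=\sum_iw_iu_i^2$ and $K\theta_k\ge1$,
$$
\sum_jG_{jj}x_j\le\frac{1+\delta_k}{K\theta_k}|u|^2+\Lambda_k,\qquad
\Lambda_k:=\sum_j(G_{jj}-\theta_k^{-1})_++\sum_i(Kw_i-1-\delta_k)_+ .
$$
Also $100\beta w_i\le100\varepsilon^2/K\le\varepsilon/K$. Hence (2.2) holds conditionally on $\mathcal F_k$, with $\Delta=\Delta_k$ and $\Lambda=\Lambda_k$.

**Summation.** Apply Proposition 2.6 conditionally and use (2.6). Lemmas 2.4 and 2.5 and the bound (2.8) give
$$
\begin{aligned}
\mathbb EF(H_{k+1}-z_{k+1})-\mathbb EF(H_k-z_k)
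&\le\mathbb E\Lambda_k+\frac{K\,\mathbb E\operatorname{tr}R_k}{2\varepsilon^4}+4\,\mathbb EF(Y_k-\varepsilon)\\
&\le6ne^{-95t}+3ne^{-80t}+80nK^{-2}.
\end{aligned}
$$
Since $F(H_0-z_0)=0$, summing over $k<k_*$ yields $\mathbb EF(H_{k_*}-z_{k_*})\le100ne^{-16t}$.

Finally, $\mathbb E[H_{k_*}\mid X]=\tau X$ with $\tau:=k_*/K\ge1-2\varepsilon$. By (2.7), $z_{k_*}\le\tau(2+20\varepsilon)$. Convexity gives
$$
\tau F(X-2-20\varepsilon)\le F(\tau X-z_{k_*})\le\mathbb E\big[F(H_{k_*}-z_{k_*})\mid X\big].
$$
Take expectations and use $\tau\ge1/2$. ∎

## 3. Proofs of the Corollaries

*Proof of Corollary 1.4.* Choose $a=a_n\to0$ so slowly that the Lindeberg sum at level $a$ is at most $a^3$. Let $X'_{ij}:=X_{ij}\mathbf 1\{|X_{ij}|\le a\}$. We delete three sets of indices.

First, delete the rows in which $X\ne X'$. Their expected number is at most $an$. Second, delete the rows with $\sum_j|\mathbb EX'_{ij}|>a$. There are at most $an$ of them, because centering gives $\sum_{i,j}|\mathbb EX'_{ij}|\le a^2n$. Third, delete the set given by Theorem 1.2 for the $(1,2a)$-admissible matrix $X'-\mathbb EX'$, with $t=1/a$.

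On the remaining indices, $X=X'$ and $\mathbb EX'$ has norm at most $a$. Hence $X$ has norm at most $2+C\sqrt a$ there. ∎

*Proof of Corollary 1.5.* The matrix $A-\mathbb EA$ is $(\sqrt d,1)$-admissible. Apply Theorem 1.2 with $t=\gamma^2d/(C_*+1)^2$. The lower bound on $d$ ensures that $t\ge\log(e+\sqrt d)$. For percolation, $\mathbb EA$ is the sum of a positive semidefinite matrix of rank one and a matrix of norm at most $p\lambda$. The same holds for its minors, so the last claim follows from Weyl's inequalities. ∎

*Proof of Corollary 1.7.* For (i), use $|\lambda|\le z+\langle\psi,D\psi\rangle\le z+\|\psi\|_\infty^2\operatorname{tr}D$. For (ii), write $\psi=X^r\phi$ with $|\phi|\le\lambda^{-r}$. A walk of length $r$ starting in $V_r$ avoids $\Omega$. Hence $\psi$ agrees on $V_r$ with $(X^{(\Omega)})^r(\phi|_{[n]\setminus\Omega})$, and (1.5) gives the claim. ∎

## References

- [ADK21a] J. Alt, R. Ducatez, A. Knowles. Extremal eigenvalues of critical Erdős–Rényi graphs. *Ann. Probab.* 49 (2021).
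- [ADK21b] J. Alt, R. Ducatez, A. Knowles. Delocalization transition for critical Erdős–Rényi graphs. *Comm. Math. Phys.* 388 (2021).
- [ASTY24] D. Altschuler, P. Oliveira Santos, K. Tikhomirov, P. Youssef. On spectral outliers of inhomogeneous symmetric random matrices. arXiv:2401.07852.
- [BK26] T. Buc-d'Alché, A. Knowles. Semilocalization for inhomogeneous random graphs. arXiv:2604.11682.
- [BrvH24] T. Brailovskaya, R. van Handel. Extremal random matrices with independent entries and matrix superconcentration inequalities. Preprint, 2024.
- [BSS12] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41 (2012).
- [BvH16] A. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44 (2016).
- [BY88] Z. Bai, Y. Yin. Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix. *Ann. Probab.* 16 (1988).
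- [CT18] D. Chafaï, K. Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. *Probab. Theory Related Fields* 170 (2018).
- [CW04] M. Charikar, A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. *FOCS* (2004).
- [EYY12] L. Erdős, H.-T. Yau, J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.* 229 (2012).
- [FK81] Z. Füredi, J. Komlós. The eigenvalues of random symmetric matrices. *Combinatorica* 1 (1981).
- [FM17] Z. Fan, A. Montanari. How well do local algorithms solve semidefinite programs? arXiv:1610.05350.
- [FO05] U. Feige, E. Ofek. Spectral techniques applied to sparse random graphs. *Random Structures Algorithms* 27 (2005).
- [GNT15] F. Götze, A. Naumov, A. Tikhomirov. Limit theorems for two classes of random matrices with dependent entries. *Theory Probab. Appl.* 59 (2015).
- [GV16] O. Guédon, R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165 (2016).
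- [JSS20] V. Jain, A. Sah, M. Sawhney. Optimal and algorithmic norm regularization of random matrices. arXiv:2012.00175.
- [LLV17] C. Le, E. Levina, R. Vershynin. Concentration and regularization of random graphs. *Random Structures Algorithms* 51 (2017).
- [LvHY18] R. Latała, R. van Handel, P. Youssef. The dimension-free structure of nonhomogeneous random matrices. *Invent. Math.* 214 (2018).
- [MS16] A. Montanari, S. Sen. Semidefinite programs on sparse random graphs and their application to community detection. arXiv:1504.05910.
- [Reb18] E. Rebrova. Constructive regularization of the random matrix norm. arXiv:1809.03926.
- [RV18] E. Rebrova, R. Vershynin. Norms of random matrices: local and global problems. *Adv. Math.* 324 (2018).
- [Seg00] Y. Seginer. The expected norm of random matrices. *Combin. Probab. Comput.* 9 (2000).
- [SV13] N. Srivastava, R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41 (2013).
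- [SvH23] L. Shou, R. van Handel. A localization-delocalization transition for nonhomogeneous random matrices. arXiv:2307.16011.
- [TY21] K. Tikhomirov, P. Youssef. Outliers in spectrum of sparse Wigner matrices. *Random Structures Algorithms* 58 (2021).
- [Wan26] H.-X. Wang. Preprint on nonbacktracking matrices of regularized sparse random matrices, 2026. Known to us only through citations, and not used in the proofs.

## Appendix A. Deferred Proofs in Section 2

Assumption 2.1 is in force throughout.

### A.1. Spiked moments and the truncated resolvent

We first construct a comparison variable whose moments of order at least two are all large and positive. Let $g$ be standard Gaussian, $a:=\mathbb E(g-1)_+$, and $\xi_0:=(g-1)_+-a\ge-a$. Hölder's inequality and $\mathbb P(g>1)^{2/3}\le1/3$ give $\|(g-1)_+\|_{L^3}\ge3a$. Hence $\|(\xi_0)_+\|_{L^k}\ge2a$ for $k\ge3$, and
$$
\mathbb E\xi_0^k\ge\tfrac78\,\mathbb E(\xi_0)_+^k\ge\tfrac78\,k^{k/2}\,\mathbb P(g\ge2+\sqrt k).
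$$
Let $\xi$ be $\xi_0$ normalized to have variance one. It is a centered Lipschitz function of $g$, and $\mathbb E\xi^k\ge(ck)^{k/2}$ for $k\ge3$.

On the other hand, (1.2) with $\sigma_*=q$ implies $\mathbb E|H_{ij}|^k\le3s_{ij}q^{k-2}k^{k/2}$. So there is an absolute constant $C_1$ such that $\kappa:=C_1q$ satisfies
$$
s_{ij}\le\kappa^2,\qquad\mathbb E|H_{ij}|^k\le s_{ij}\,\kappa^{k-2}\,\mathbb E\xi^k\quad(k\ge2). \tag{A.1}
$$
Let $W_r$ be the symmetric $r\times r$ matrix whose entries on and above the diagonal are independent copies of $\xi$.

**Lemma A.1 (A critical spike).** *For $1\le p\le r$, the variable $Z:=\|W_r+\sqrt r\,e_1e_1^{\mathsf T}\|$ satisfies $\|Z\|_{L^{2p}}\le2\sqrt r+C+Cp/\sqrt r$.*

*Proof.* We first bound the median of $Z$, for which we may assume that $r$ is large. Let $W'$ be the minor of size $m=r-1$ obtained by deleting index $1$, and let $y$ be the first column without its first entry. By Lemma B.3(iii), with probability tending to one, we have $\|W_r\|\le2\sqrt r+1$, $\|W'\|\le2\sqrt m+1$, and
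$$
\operatorname{tr}(2\sqrt m+2-W')^{-1}\le\sum_{j=1}^m\frac1{\sqrt m(2-x_j)+1}\le1+\sqrt m\int_{-2}^2\frac{\rho_{\rm sc}(x)}{2-x}\,dx=1+\sqrt m .
$$
On this event, $S:=(2\sqrt m+3-W')^{-1}$ satisfies $\operatorname{tr}S+\operatorname{tr}S^2\le1+\sqrt m$. Given $W'$, the form $\langle y,Sy\rangle$ has mean $\operatorname{tr}S$ and variance at most $C\operatorname{tr}S^2$. By Chebyshev's inequality, with probability at least $3/4$ the preceding bounds hold together with $|(W_r)_{11}|\le C$ and
$$
\langle y,Sy\rangle\le\operatorname{tr}S+C\sqrt{\operatorname{tr}S^2}\le\sqrt m+C .
$$
For a large constant $C'$, the Schur complement at index $1$ of $2\sqrt r+C'-W_r-\sqrt re_1e_1^{\mathsf T}$ is then positive. The spike cannot lower the least eigenvalue. Thus the median of $Z$ is at most $2\sqrt r+C'$.

The variable $Z$ is a $C$-Lipschitz function of a standard Gaussian vector. By Lemma B.3(ii), $\mathbb EZ\le\mu:=2\sqrt r+C$. Using $Z\le\mu e^{(Z-\mu)/\mu}$ and Lemma B.3(ii) again, we get $\|Z\|_{L^{2p}}\le\mu e^{Cp/\mu^2}$. The claim follows because $p\le\mu^2$. ∎

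**Lemma A.2 (Compression with a spike).** *Let $H$ be $(\theta,q)$-admissible with zero diagonal, and put $H^{[j]}:=H+\theta e_je_j^{\mathsf T}$. For every integer $p\ge1$,*
$$
\max\big\{\mathbb E(H^{2p})_{jj},\ \mathbb E((H^{[j]})^{2p})_{jj}\big\}\le(2\theta+Cq+Cq^2p/\theta)^{2p}.
$$

*Proof.* Expand both quantities over closed walks of length $2p$ from $j$. Loops occur only at $j$ and have weight $\theta$; for $H$ there are none. Group the walks by *shape*, obtained by relabeling the vertices in order of first appearance. Only shapes that traverse each non-loop edge $e$ a number $k_e\ge2$ of times contribute. Such a shape has $m\le p+1$ vertices. Let $\ell$ be its number of loop steps.

By (A.1), the contribution of this shape is at most
$$
\theta^\ell\prod_e\kappa^{k_e}\mathbb E\xi^{k_e}\cdot\sum_{\text{labelings}}\prod_e\frac{s_e}{\kappa^2}
\ \le\ \theta^\ell\prod_e\kappa^{k_e}\mathbb E\xi^{k_e}\cdot\Big(\frac{\theta^2}{\kappa^2}\Big)^{m-1}.
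$$
Here we bounded the factors outside a spanning tree by one, and summed over the labels of the tree starting from its leaves.

Put $r:=\lceil\theta^2/\kappa^2\rceil+p$. The same shape has $(r-1)\cdots(r-m+1)\ge(\theta^2/\kappa^2)^{m-1}$ labelings in $[r]$ rooted at $1$. All moments of $\xi$ are nonnegative, and $\kappa\sqrt r\ge\theta$. Summing over shapes, both quantities are at most
$$
\kappa^{2p}\,\mathbb E\big((W_r+\sqrt re_1e_1^{\mathsf T})^{2p}\big)_{11}\le\kappa^{2p}\,\mathbb EZ^{2p}.
$$
Apply Lemma A.1, with $2\kappa\sqrt r\le2\theta+\kappa^2(p+1)/\theta$ and $\kappa p/\sqrt r\le\kappa^2p/\theta$. ∎

*Proof of Lemma 2.4.* **Spectral mass above $\zeta$.** Take $p=\lceil\theta\sqrt t/q\rceil\le2\theta\sqrt t/q$ in Lemma A.2. The base of the bound is at most $2\theta+Cq\sqrt t$. We choose $C_0$ so that this is at most $2\theta+\varepsilon/2$. Since $\zeta\le3\theta$,
$$
\Big(\frac{2\theta+\varepsilon/2}{\zeta}\Big)^{2p}\le e^{-p\varepsilon/(3\theta)}\le e^{-C_0t/3}\le e^{-100t}.
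$$
The first claim follows from $(x-\zeta)_+\le\zeta(x/\zeta)^{2p}$. Define the spectral projections $\Pi:=\mathbf 1\{H\le\zeta\}$ and $P:=\mathbf 1\{H^{[j]}>\zeta+\varepsilon\}$. The same moment bound gives
$$
\mathbb E(1-\Pi)_{jj}\le e^{-100t},\qquad\mathbb E|Pe_j|^2\le e^{-100t}. \tag{A.2}
$$

**A large resolvent entry creates an outlier of $H^{[j]}$.** Let $v:=\Pi Ge_j$. Then $0\le v_j\le1/(2\varepsilon)$ and
$$
G_{jj}=v_j+\frac{(1-\Pi)_{jj}}{2\varepsilon}. \tag{A.3}
$$
We claim that
$$
\theta v_j\ge1\quad\Longrightarrow\quad|Pe_j|\ge\varepsilon^2/3. \tag{A.4}
$$
Suppose that $\theta v_j\ge1$, and put
$$
f:=(H^{[j]}-\zeta-2\varepsilon)v=-\Pi e_j+\theta v_je_j .
$$
Then $|f|\le2\theta v_j\le2|v|$ and $\langle v,f\rangle=-v_j+\theta v_j^2\ge0$. Splitting $v$ along $P$ gives
$$
0\le\langle v,f\rangle\le-\varepsilon|(1-P)v|^2+2|Pv||v| .
$$
Therefore $\varepsilon|v|^2\le3|Pv||v|$. Since $v=\Pi v\ne0$, we conclude that $\|P\Pi\|\ge\varepsilon/3$.

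On the other hand,
$$
H^{[j]}P\Pi-P\Pi H=\theta Pe_je_j^{\mathsf T}\Pi .
$$
The spectrum of $H^{[j]}$ on the range of $P$ lies above $\zeta+\varepsilon$, and that of $H$ on the range of $\Pi$ lies at or below $\zeta$. Hence
$$
P\Pi=\theta\int_0^\infty e^{-sH^{[j]}}Pe_je_j^{\mathsf T}\Pi\,e^{sH}\,ds,
$$
and $\|P\Pi\|\le|Pe_j|/\varepsilon$. This proves (A.4).

By (A.2), (A.4), and Markov's inequality, $\mathbb P(\theta v_j\ge1)\le9\varepsilon^{-4}e^{-100t}$. Now (A.3) gives
$$
\mathbb E(G_{jj}-\theta^{-1})_+\le\frac{9\varepsilon^{-4}+1}{2\varepsilon}\,e^{-100t}\le5e^{-95t}.\qquad∎
$$

### A.2. Thin layers

*Proof of Lemma 2.5.* Put $\rho:=1/K$ and $\alpha:=\rho^{1/4}$. Let $\widetilde Y$ be obtained by multiplying the entries of $Y$ symmetrically by independent uniform signs. If $Y'$ is an independent copy of $Y$, then convexity, the symmetry of the entries of $Y-Y'$, and subadditivity give
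$$
\mathbb EF(Y-\varepsilon)\le\mathbb EF(Y-Y'-\varepsilon)\le2\,\mathbb EF(\widetilde Y-\varepsilon/2). \tag{A.5}
$$

**Pruning atypical rows.** Call $i$ *atypical* if at least one of the following holds:

- (a) $|Y_{ij}|>\varepsilon/64$ for some $j$;
- (b) $|Y_{ij}|>\alpha$ for at least $16$ indices $j$;
- (c) $\sum_jY_{ij}^2\mathbf 1\{|Y_{ij}|\le\alpha\}>\alpha$.

By (1.2), event (a) has probability at most $3\rho(64/\varepsilon)^2e^{-C_0^2t/4096}\le\rho^8$. Event (b) has probability at most $(\rho/\alpha^2)^{16}=\rho^8$. The exponential of $\alpha^{-2}$ times the sum in (c) has mean at most $e^{2\rho/\alpha^2}\le e^2$. So (c) has probability at most $e^{2-1/\alpha}\le\rho^8$.

Write $\widetilde Y=Z_1+Z_2+Z$. Here $Z_1$ contains the entries with an atypical endpoint, $Z_2$ contains the other entries of modulus greater than $\alpha$, and $Z$ contains the rest. This splitting depends only on the moduli of the entries. The absolute row sums of $Z_2$ are at most $\varepsilon/4$, so
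$$
F(\widetilde Y-\varepsilon/2)\le\|Z_1\|_{\infty\to1}+F(Z-\varepsilon/4). \tag{A.6}
$$
By (1.2), $\mathbb E(\sum_jY_{ij}^2)^2\le\rho^2+3q^2\rho\le1$. Cauchy–Schwarz gives $\mathbb E\|Z_1\|_{\rm HS}^2\le2n(3\rho^8)^{1/2}\le4n\rho^4$. By Lemma B.2,
$$
\mathbb E\|Z_1\|_{\infty\to1}\le6n\rho^2. \tag{A.7}
$$

**The small entries.** Condition on the moduli. Every row of $Z$ has squared norm at most $\alpha$. For $x\in\{0,\pm1\}^n$, the covariance matrix $\Sigma$ of $Zx$ satisfies $\operatorname{tr}\Sigma\le\alpha|x|^2$ and
$$
\langle y,\Sigma y\rangle=\sum_{i<j}Z_{ij}^2(y_ix_j+y_jx_i)^2\le2\alpha|y|^2 .
$$
Let $\lambda:=1/(8\alpha)$, and let $g$ be an independent standard Gaussian vector. Using $\cosh s\le e^{s^2/2}$,
$$
\mathbb Ee^{\lambda|Zx|^2}=\mathbb Ee^{\sqrt{2\lambda}\langle g,Zx\rangle}\le\mathbb Ee^{\lambda\langle g,\Sigma g\rangle}=\det(1-2\lambda\Sigma)^{-1/2}\le e^{|x|^2/4}.
$$
Put $L:=\lceil2\log_2K\rceil$, $h:=\varepsilon/(4L)$, and
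$$
N:=\max_{x\in\{0,\pm1\}^n}\big(|Zx|^2-h^2|x|^2\big)\ge0 .
$$
Since $\lambda h^2\ge K^{1/8}/(128L^2)$ and $t_0$ is large,
$$
\mathbb EN\le\frac1\lambda\log\sum_xe^{(1/4-\lambda h^2)|x|^2}=\frac n\lambda\log\big(1+2e^{1/4-\lambda h^2}\big)\le n\rho^4 .
$$

By binary expansion, every $u\in Q$ can be written as $u=\sum_{l=1}^L2^{-l}x_l+u'$, where $x_l\in\{0,\pm1\}^n$, $2^{-l}|x_l|\le|u|$, and $\|u'\|_\infty\le2^{-L}\le\rho^2$. Since $|Zx_l|\le h|x_l|+\sqrt N$,
$$
\langle u,Zu\rangle\le Lh|u|^2+\sqrt{nN}+\rho^2\|Z\|_{\infty\to1}.
$$
Here $Lh=\varepsilon/4$, and $\mathbb E\|Z\|_{\infty\to1}\le3n$ by Lemma B.2. Hence $\mathbb EF(Z-\varepsilon/4)\le4n\rho^2$. Together with (A.5)–(A.7), this proves the lemma. ∎

## Appendix B. Technical Lemmas

**Lemma B.1 (Coordinatewise Lipschitz functions).** *Let $(Y_e)$ be finitely many independent random variables with $\mathbb E[Y_e^2e^{Y_e^2/q^2}]\le3w_e$. Suppose that $f$ is $c_e$-Lipschitz in coordinate $e$. If $\beta\ge0$ and $\beta qc_e\le1$ for all $e$, then*
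$$
\log\mathbb Ee^{\beta(f(Y)-\mathbb Ef(Y))}\le2\beta^2\sum_ec_e^2w_e .
$$

*Proof.* Reveal the coordinates one at a time. Given the past, the martingale increment at $e$ is $\varphi(Y_e)-\mathbb E\varphi(Y_e)$, where $\varphi$ is $c_e$-Lipschitz and $\varphi(0)=0$. We use $e^x\le1+x+\frac12x^2e^{|x|}$ and $\beta c_e|Y_e|\le Y_e^2/q^2+\frac14$. They give
$$
\mathbb Ee^{\beta\varphi(Y_e)}\le1+\beta\,\mathbb E\varphi(Y_e)+\tfrac32e^{1/4}\beta^2c_e^2w_e\le\exp\big(\beta\,\mathbb E\varphi(Y_e)+2\beta^2c_e^2w_e\big).
$$
Iterate over $e$. ∎

**Lemma B.2 (The $\infty\to1$ norm).** *Let $Z$ be symmetric with zero diagonal, deterministic moduli, and independent uniform signs. Then $\mathbb E\|Z\|_{\infty\to1}\le3\sqrt n\,\|Z\|_{\rm HS}$. Every $(1,q)$-admissible $X$ with zero diagonal satisfies $\mathbb E\|X\|_{\infty\to1}\le6n$.*

*Proof.* The norm is the maximum of $\langle x,Zy\rangle$ over $4^n$ pairs of sign vectors. Each of these variables is sub-Gaussian with variance proxy $2\|Z\|_{\rm HS}^2$, so the expected maximum is at most $(4n\log4)^{1/2}\|Z\|_{\rm HS}$. The second claim follows by symmetrization and $\mathbb E\|X\|_{\rm HS}^2\le n$. ∎

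**Lemma B.3 (Quoted results).**

*(i) (Grothendieck's inequality; see [GV16, Theorem 3.1].) For a real matrix $M$ and vectors $a_i,b_j$ in a real Hilbert space,*
$$
\sum_{i,j}M_{ij}\langle a_i,b_j\rangle\le2\|M\|_{\infty\to1}\max_i\|a_i\|\max_j\|b_j\| .
$$

*(ii) (Gaussian concentration.) If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{\lambda(f-\mathbb Ef)}\le e^{\lambda^2L^2/2}$ for all real $\lambda$.*

*(iii) (Rigidity; a consequence of [EYY12, Theorem 2.2].) Let $W$ be a symmetric $m\times m$ matrix whose entries on and above the diagonal are independent copies of a fixed centered sub-Gaussian variable of variance one. Let $\lambda_1\le\dots\le\lambda_m$ be its eigenvalues. Define $x_j\in[-2,2]$ by $\int_{-2}^{x_j}\rho_{\rm sc}=j/m$, where $\rho_{\rm sc}(x)=\frac1{2\pi}\sqrt{4-x^2}$. Then $\max_j|\lambda_j-\sqrt m\,x_j|\le1$ with probability tending to one as $m\to\infty$.*
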